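\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lnk}{\ell k}
\newcommand{\bdry}{\partial}

\begin{document}
\title[Non-injective robust doubling operators]{Counterexamples to the Injectivity of Robust Doubling Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran, Harvey and Leidy conjectured in 2009 that satellite operators embed the smooth knot concordance group into itself in many ways, and they put forward the robust doubling operators as a source of such embeddings. These operators are known to be injective on certain subgroups of infinite rank. We show that they are not injective in general: a robust doubling operator can send a knot of infinite order to a ribbon knot. That knot can be any knot whose signature function has non-zero integral. It can also be chosen to be topologically slice, so injectivity fails on every term of the solvable filtration. If robustness is dropped, then any finite set of knots can be sent to ribbon knots by a single doubling operator whose image has infinite rank.
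\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in $S^3$ are \textbf{concordant} if they cobound a smooth annulus in $S^3\times[0,1]$. Concordance classes form an abelian group $\CC$ under connected sum, in which the inverse of $K$ is its reversed mirror image $-K$. The knots representing zero are the \textbf{slice} knots, those that bound a smooth disk in $B^4$. A knot is \textbf{ribbon} if the disk can be chosen without local maxima of the radius, and \textbf{topologically slice} if it bounds a locally flat disk.

Let $R$ be a knot and $\alpha$ an unknotted circle in its complement. Tying the strands of $R$ that pass through $\alpha$ into a knot $K$ produces the satellite $R_\alpha(K)$, and this defines a function $R_\alpha:\CC\to\CC$. It is called a \textbf{doubling operator} if $R$ is a ribbon knot and $\lnk(R,\alpha)=0$. Although $R_\alpha$ is rarely a homomorphism, we refer to $R_\alpha^{-1}(0)$ as its \textbf{kernel}. The oldest example is untwisted Whitehead doubling, and whether its kernel is zero is a long-standing problem \cite[Problem 1.38]{Kirby}.

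In \cite{CHL11} Cochran, Harvey and Leidy conjectured that many of the operators $R_\alpha$ are injective, so that $\CC$ is self-similar in the manner of a fractal. Their candidates were the \textbf{robust} doubling operators. Roughly, $R_\alpha$ is robust if $\alpha$ generates the rational Alexander module of $R$, that module is as small as possible, and each of its isotropic submodules either comes from a ribbon disk or is excluded by a signature (see Definition~\ref{def:robust}). Section 8 of their paper gives evidence for the following precise form of their conjecture.

\begin{conjecture}[{see \cite[Sections 1 and 8]{CHL11}}]\label{conj:strong}
Every robust doubling operator $R_\alpha:\CC\to\CC$ is injective.
\end{conjecture}

A pattern with enough symmetry cannot distinguish a knot from its reverse, and these need not be concordant \cite{Liv83}. The next statement, called \emph{weak injectivity} in \cite{CDR}, is insensitive to this issue and is the exact analogue of the problem about Whitehead doubles.

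\begin{conjecture}\label{conj:weak}
If $R_\alpha$ is a robust doubling operator and $R_\alpha(K)$ is slice, then $K$ is slice.
\end{conjecture}

The evidence comes from the solvable filtration $\{\F_n\}$ of Cochran, Orr and Teichner \cite{COT03}. A robust operator is injective on an explicit subgroup of $\CC$ that has infinite rank in each $\F_n$ \cite[Theorem 8.1]{CHL11}. Iterated robust operators produce large linearly independent families in $\F_n/\F_{n.5}$, and so do their cables \cite{CHL11,DPR}. For non-zero winding number there are general injectivity theorems, valid in suitable variants of $\CC$ \cite{CDR,DR}. It is classical that a twisted double of a non-slice knot can be slice (see \cite{OnKnots}), but in those examples $R$ is not slice, so they do not bear on the conjectures.

We show that both conjectures are false. Let $\rho_0(K)$ denote the integral of the Levine--Tristram signature function of $K$ over the circle of length one. It is non-zero for the trefoil, for example.

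\begin{theorem}\label{thm:rho}
For every knot $J$ with $\rho_0(J)\neq0$ there is a robust doubling operator $R_\alpha$ such that $R_\alpha(J)$ is a ribbon knot.
\end{theorem}

These examples are elementary, and they work equally well in the topological category. They exploit a coincidence between $\rho_0(J)$ and a signature of $R$. No such coincidence is available when $J$ is algebraically slice, as it is when $J\in\F_n$ with $n\geq1$. So one might hope to retain the following.

\begin{conjecture}\label{conj:deep}
For every robust doubling operator $R_\alpha$ there is an $n$ such that the kernel of $R_\alpha$ meets $\F_n$ only in $0$.
\end{conjecture}

Our main result is that this fails as well. Recall that topologically slice knots lie in every $\F_n$.

\begin{theorem}\label{thm:top}
There are a robust doubling operator $R_\alpha$ and a topologically slice knot $J$, of infinite order in $\CC$, such that $R_\alpha(J)$ is a ribbon knot.
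\end{theorem}

One may then ask whether there is any restriction on which knots a non-trivial doubling operator can kill simultaneously. For finite sets there is none.

\begin{theorem}\label{thm:finite}
Let $K_1,\dots,K_n$ be any knots. There is a doubling operator $R_\alpha$ such that
\begin{enumerate}
\item each $R_\alpha(K_i)$ is a ribbon knot;
\item if $R_\alpha(K)$ is topologically slice, then $\rho_0(K)\in\{0,\rho_0(K_1),\dots,\rho_0(K_n)\}$;
\item the image of $R_\alpha$ generates a subgroup of infinite rank in the topological concordance group.
\end{enumerate}
\end{theorem}

Since $\rho_0$ is additive, we obtain the following.

\begin{corollary}
Let $J$ be a knot with $\rho_0(J)\neq0$ and let $S$ be a finite set of integers containing $0$. There is a doubling operator $R_\alpha$ such that $R_\alpha(mJ)$ is slice, smoothly or topologically, exactly when $m\in S$.
\end{corollary}

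These results sit among the neighboring problems as follows.

\begin{itemize}
\item[a.] We do not settle the broader conjecture of \cite{CHL11} that many doubling operators are injective, nor the case of Whitehead doubling, which is not robust. We show that robustness is not a sufficient condition.

\item[b.] Hedden and Pinz\'on-Caicedo conjecture that every non-constant satellite operator has image of infinite rank \cite[Conjecture 2]{HPC}. Theorem~\ref{thm:finite} is consistent with this. It shows that no fixed finite list of companions can decide whether a doubling operator is constant.

\item[c.] The operators of Theorem~\ref{thm:finite} cannot in general be robust. We prove in Section~\ref{sec:sharp} that $\rho_0$ takes at most two values on the kernel whenever $\alpha$ generates a non-trivial Alexander module. In this sense Theorem~\ref{thm:rho} is sharp.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

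\subsection{Infection}

Let $L$ be a link and let $(\eta_1,\dots,\eta_r)$ be an oriented trivial link in its complement. Replace a tubular neighborhood of each $\eta_i$ by the exterior of a knot $K_i$, interchanging meridians and longitudes. The ambient manifold is again $S^3$, and the image of $L$ is the \textbf{infection} $L_{\eta_1,\dots,\eta_r}(K_1,\dots,K_r)$. Infections may be carried out one at a time and in any order. A Seifert surface disjoint from the $\eta_i$ survives with its Seifert form unchanged. We use three standard facts.

\begin{itemize}
\item[(I1)] Suppose that $\eta_1$ bounds a disk missing the other $\eta_i$. If the disk misses $L$, then infection along $\eta_1$ has no effect. If it meets $L$ once, positively, then the effect is to form the connected sum of one component with $K_1$.

\item[(I2)] Suppose that $\eta_1$ and $\eta_2$ are parallel, as oriented curves, across an annulus missing $L$ and the other $\eta_i$. Then infecting along $\eta_1$ by $K_1$ and along $\eta_2$ by $K_2$ gives the same link as infecting along $\eta_1$ by $K_1\#K_2$ (see \cite[Section 3]{CD}).

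\item[(I3)] If $K$ is a ribbon knot and $L$ is a ribbon link, then $L_\eta(K)$ is a ribbon link. Indeed, parallel copies of the band moves and disks that unknot $K$, one copy for each strand of $L$ passing through $\eta$, form a ribbon concordance from $L_\eta(K)$ to $L$.
\end{itemize}

Recall also that $K\#-K$ is a ribbon knot for every $K$.

\subsection{First-order signatures}

To a closed oriented $3$-manifold $M$ and a homomorphism $\phi$ from $\pi_1(M)$ to a countable group is associated the von Neumann invariant $\rho(M,\phi)\in\R$. If $M$ is disconnected, we take a homomorphism on each component and add. We need the following properties; see \cite[Section 5]{COT03} and \cite{Cha}.

\begin{itemize}
\item[(R1)] $\rho(M,\phi)$ does not change when $\phi$ is followed by an injection.
\item[(R2)] If $(M,\phi)$ is the boundary of a compact oriented $(W,\psi)$, then $\rho(M,\phi)=\sigma^{(2)}(W,\psi)-\sigma(W)$, the difference of the $L^2$-signature and the ordinary signature.
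\item[(R3)] For each $M$ there is a constant $C_M$ with $|\rho(M,\phi)|\leq C_M$ for all $\phi$, whatever the target group \cite{CG,Cha}.
\end{itemize}

Let $M_K$ be the zero surgery on a knot $K$, let $\Lambda=\Q[t,t^{-1}]$, and let $\A(K)=H_1(M_K;\Lambda)$ be the rational Alexander module. It carries the non-singular Blanchfield form. A submodule $P$ is \textbf{isotropic} if $P\subset P^\perp$, and is a \textbf{Lagrangian} if $P=P^\perp$.

Put $G=\pi_1(M_K)$. For any submodule $Q\subset\A(K)$ let $G_Q$ be the kernel of $[G,G]\to\A(K)/Q$, and define
\[
\rho(K,Q)=\rho(M_K,\,G\to G/G_Q).
\]
For isotropic $Q$ these numbers are the \textbf{first-order signatures} of $K$. At the other extreme, $\rho(K,\A(K))=\rho_0(K)$ \cite{COT04}.

Suppose that $K=R_{\eta_1,\dots,\eta_r}(K_1,\dots,K_r)$ with every $\lnk(R,\eta_i)=0$. Then $\A(K)$ is canonically identified with $\A(R)$, compatibly with the Blanchfield forms, and each $\eta_i$ determines an element of this module up to a power of $t$. By \cite[Lemma 2.3]{CHL09},
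\begin{equation}\label{eq:infect}
\rho(K,Q)=\rho(R,Q)+\sum_{\eta_i\notin Q}\rho_0(K_i).
\end{equation}

If $\Delta$ is a locally flat slice disk for $K$ with exterior $W$, let $P_\Delta$ be the kernel of $\A(K)\to H_1(W;\Lambda)$.

\begin{lemma}\label{lem:vanish}
$P_\Delta$ is a Lagrangian, and $\rho(K,Q)=0$ for every submodule $Q\supset P_\Delta$.
\end{lemma}

\begin{proof}
The first statement is classical; see \cite[Theorem 4.4]{COT03}. For the second, let $H$ be the quotient of $H_1(W;\Lambda)$ by the image of $Q$. Since $Q\supset P_\Delta$, the map $\A(K)/Q\to H$ is injective. Put $\pi=\pi_1(W)$ and let $\Gamma$ be the quotient of $\pi$ by the kernel of $[\pi,\pi]\to H$. Then $G\to\Gamma$ has kernel $G_Q$, and $\Gamma$ has a torsion-free abelian normal subgroup with quotient $\Z$. By \cite[Theorem 4.2]{COT03}, the $\rho$-invariant of $M_K$ vanishes for every homomorphism to a poly-(torsion-free abelian) group that extends over $W$. Now apply (R1).
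\end{proof}

\begin{definition}[{\cite[Section 7]{CHL11}}]\label{def:robust}
A doubling operator $R_\alpha$ is \textbf{robust} if
\begin{enumerate}
\item $\A(R)$ is generated by $\alpha$ and is isomorphic to $\Lambda/(\delta(t)\delta(t^{-1}))$ with $\delta$ prime, and
\item for each isotropic submodule $P\subset\A(R)$, either $\rho(R,P)\neq0$ or $P=P_\Delta$ for some ribbon disk $\Delta$ for $R$.
\end{enumerate}
\end{definition}

Note that the second condition applies to $P=0$, where it says that $\rho(R,0)\neq0$.

\subsection{Surgery curves}

Let $F$ be a Seifert surface for $R$, viewed as a disk with $2g$ bands. Let $d_1,e_1,\dots,d_g,e_g$ be the simple closed curves running over the bands, disjoint except that $d_i$ meets $e_i$ once. We call $F$ \textbf{standard} if in this basis the Seifert form $\lnk(x,y^+)$ is the block sum of the matrices
\[
V_{k_i}=\begin{pmatrix}0&k_i+1\\ k_i&0\end{pmatrix}
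\]
for distinct positive integers $k_1,\dots,k_g$. The $d_i$ and $e_i$ are the \textbf{surgery curves} of $F$. They may be knotted and linked.

Let $a_i$ and $b_i$ be the meridians of the bands carrying $d_i$ and $e_i$, so that a curve $\gamma$ in $S^3-F$ has homology class $\sum_i\big(\lnk(\gamma,d_i)a_i+\lnk(\gamma,e_i)b_i\big)$. In particular
\[
e_i^+=(k_i+1)a_i,\qquad e_i^-=k_ia_i,\qquad d_i^+=k_ib_i,\qquad d_i^-=(k_i+1)b_i .
\]
The module $\A(R)$ is generated by the $a_i$ and $b_i$, subject to the relations $x^+=tx^-$ for $x\in H_1(F)$. Hence the $a_i$ and $b_i$ form a $\Q$-basis of eigenvectors of $t$, with the distinct eigenvalues $(k_i+1)/k_i$ and $k_i/(k_i+1)$. Every submodule is therefore spanned by a subset of this basis. The Blanchfield form is non-singular and $t$-invariant, so it pairs $a_i$ non-trivially with $b_i$ and vanishes on all other pairs of basis vectors. Thus the Lagrangians are the submodules that contain exactly one of $a_i,b_i$ for each $i$.

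The next lemma is the usual ambient surgery construction.

\begin{lemma}\label{lem:surger}
Let $F$ be a standard Seifert surface for $R$, and let the link $L$ consist of one curve from each pair $\{d_i,e_i\}$. If $L$ is a ribbon link, then $R$ bounds a ribbon disk $\Delta$ such that $P_\Delta$ is spanned by the $b_i$ with $d_i\subset L$ and the $a_i$ with $e_i\subset L$.
\end{lemma}

\begin{proof}
Removing a neighborhood of $L$ from $F$ leaves a connected planar surface bounded by $R$ and two zero-framed parallel copies of $L$. Push it into a collar of $\bdry B^4$ so that it becomes a cobordism from $R$ to these copies, with only saddle points. Cap off with parallel copies of the ribbon disks for $L$ to obtain $\Delta$. The components of $L$ bound disks in the complement of $\Delta$, so the stated elements lie in $P_\Delta$. They span it because $P_\Delta$ has dimension $g$.
\end{proof}

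\section{The basic idea: cancelling a surgery curve}\label{sec:idea}

Suppose that $R$ has a standard genus one Seifert surface $F$, with surgery curves $d$ and $e$. If $\alpha$ encircles both bands once, then infection by $K$ adds a summand $K$ to each of $d$ and $e$. So $R_\alpha(K)$ is ribbon both for $K=-d$ and for $K=-e$. When $e$ is unknotted and $d$ is not slice, this gives a doubling operator with non-zero kernel. The work lies in making that operator robust.

To be precise, call $\alpha$ an \textbf{axis} for $F$ if it bounds a disk meeting $F$ in one cocore of each band, with $\lnk(\alpha,d)=\lnk(\alpha,e)=1$. An axis always exists: join the disks bounded by $a$ and $b$ by a thin strip in $S^3-F$, compatibly with their orientations.

\begin{proposition}\label{prop:criterion}
Let $F$ be a standard genus one Seifert surface for $R$ on which $e$ is unknotted, and let $\alpha$ be an axis. Then $R_\alpha$ is a doubling operator and $R_\alpha(-d)$ is a ribbon knot. The operator is robust provided that
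\begin{itemize}
\item[(i)] $\rho(R,0)\neq0$, and
\item[(ii)] either $\rho(R,\langle b\rangle)\neq0$ or $\langle b\rangle=P_\Delta$ for a ribbon disk $\Delta$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\alpha$ misses $F$, we have $\lnk(R,\alpha)=0$. Lemma~\ref{lem:surger}, applied to $e$, gives a ribbon disk for $R$ whose Lagrangian is $\langle a\rangle$. So $R_\alpha$ is a doubling operator. On the image of $F$ bounded by $R_\alpha(-d)$, the first surgery curve has the knot type $d\#-d$, by (I1). Hence $R_\alpha(-d)$ is ribbon, again by Lemma~\ref{lem:surger}.

Let $V_k$ be the Seifert matrix and $\delta(t)=kt-(k+1)$. The class of $\alpha$ is $a+b$, which generates $\A(R)\cong\Lambda/(\delta(t)\delta(t^{-1}))$. The isotropic submodules are $\langle a\rangle$, $0$ and $\langle b\rangle$. The first comes from a ribbon disk, and the other two are covered by (i) and (ii).
\end{proof}

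We now fix a family of surfaces to start from. Let $F^0$ be a Heegaard torus of $S^3$ with an open disk removed, and let $d$ and $e$ be a meridian and a longitude, named and oriented so that the Seifert matrix is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Let $a$ and $b$ be the meridians of its bands and let $c$ be an axis, chosen so that their three disks are disjoint. For $k\geq1$, let $F^k$ be the result of putting $k$ full right-handed twists along the disk of $c$, and $k$ full left-handed twists along each of the disks of $a$ and $b$. Put $R^k=\bdry F^k$.

The twists along $c$ add $k$ to every entry of the Seifert matrix, and the others subtract $k$ from the diagonal entries. So $F^k$ is standard, with matrix $V_k$. Each of $d$ and $e$ meets each twisting disk at most once, so both remain unknotted. By Lemmas~\ref{lem:surger} and \ref{lem:vanish},
\begin{equation}\label{eq:base}
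\rho(R^k,\langle a\rangle)=\rho(R^k,\langle b\rangle)=0 .
\end{equation}
The remaining first-order signature does not come from a slice disk, and it is needed for condition (i). We estimate it in the next section.

\begin{theorem}\label{thm:growth}
The difference $|\rho(R^k,0)|-k/3$ is bounded independently of $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
By Theorem~\ref{thm:growth} we may choose $k$ with $\rho(R^k,0)\neq\rho_0(J)$. Let $R=R^k_a(-J)$. On the image of $F^k$, the curve $e$ is unknotted and $d$ has the knot type $-J$. By \eqref{eq:infect} and \eqref{eq:base},
\[
\rho(R,0)=\rho(R^k,0)-\rho_0(J)\neq0,\qquad \rho(R,\langle b\rangle)=-\rho_0(J)\neq0 .
\]
By Proposition~\ref{prop:criterion}, for any axis $\alpha$ the operator $R_\alpha$ is robust and $R_\alpha(J)$ is ribbon.
\end{proof}

\begin{remark}
Tying a knot into one band of a genus one ribbon knot is also how robust operators are produced in \cite{CHL11} and \cite[Proposition 3.3]{DPR}, and the use of \eqref{eq:infect} to check robustness is the same as there. The observation here is that this knot can be cancelled by the companion.
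\end{remark}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

We show that, up to bounded error, the effect of twisting on a $\rho$-invariant depends only on the total number of twists. This allows us to compare $R^k$ with a torus knot.

Let $X$ be a compact oriented $3$-manifold, possibly disconnected but without closed components, whose boundary consists of tori $T_1,\dots,T_r$. Fix bases $(m_i,\ell_i)$ of the groups $H_1(T_i)$, all with the same intersection number $m_i\cdot\ell_i=\pm1$ in $\bdry X$. For $\mathbf n=(n_1,\dots,n_r)\in\Z^r$, let $X(\mathbf n)$ be the Dehn filling along the slopes $m_i+n_i\ell_i$.

\begin{lemma}\label{lem:twist}
There is a constant $C$, depending only on $X$ and the bases, with the following property. Suppose that $n_1+\dots+n_r=0$, and that $\phi$ is a coefficient system on $X(\mathbf n)$ under which every $\ell_i$ has infinite order. Then $|\rho(X(\mathbf n),\phi)|\leq C$.
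\end{lemma}

\begin{proof}
Choose disjoint disks $D_1,\dots,D_r$ in the boundary of a $3$-ball $B$, and let $\Sigma$ be the closure of the rest of $\bdry B$. Identify the $i$th filling solid torus with $D_i\times S^1$ so that $\bdry D_i$ is $m_i+n_i\ell_i$ and the circle factor is $\ell_i$. By our assumption on the bases, these identifications all preserve or all reverse orientation. Using them, attach $B\times S^1$ to $X(\mathbf n)\times\{1\}\subset X(\mathbf n)\times[0,1]$. The result is an oriented cobordism $W$ from $X(\mathbf n)$ to the connected manifold
\[
Y_{\mathbf n}=X\cup(\Sigma\times S^1).
\]
Here the circle factor is glued to $\ell_i$, and the $i$th boundary circle of $\Sigma$ to $m_i+n_i\ell_i$.

Since $\sum n_i=0$, there is a smooth map $f:\Sigma\to S^1$ of degree $n_i$ on $\bdry D_i$ for every $i$. The diffeomorphism $(x,z)\mapsto(x,f(x)z)$ of $\Sigma\times S^1$ converts the gluing map of $Y_{\mathbf 0}$ into that of $Y_{\mathbf n}$. So $Y_{\mathbf n}$ is diffeomorphic to the fixed manifold $Y=Y_{\mathbf 0}$.

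Next we extend the coefficient system over $W$. Let $\Gamma_j$ be the target of $\phi$ on the $j$th component of $X(\mathbf n)$. Form a graph of groups with a vertex $\Gamma_j$ for each component, one further vertex $\Z=\pi_1(B\times S^1)$, and one edge with group $\Z$ for each $i$. The $i$th edge group maps identically to $\pi_1(B\times S^1)$, and its generator maps to $\phi(\ell_i)$ in the appropriate $\Gamma_j$. These maps are injective because $\phi(\ell_i)$ has infinite order. Hence every $\Gamma_j$ embeds in the fundamental group $\Gamma$ of this graph of groups. By van Kampen's theorem, $\phi$ extends to a homomorphism $\psi:\pi_1(W)\to\Gamma$. By (R1) and (R2),
\[
\rho(Y_{\mathbf n},\psi)-\rho(X(\mathbf n),\phi)=\sigma^{(2)}(W,\psi)-\sigma(W).
\]

The ball $B$ is built from a collar on $\bigcup D_i$ by adding $r-1$ one-handles. So $W$ is built from $X(\mathbf n)\times[0,1]$ by adding $r-1$ one-handles and $r-1$ two-handles. The ordinary and the $L^2$ intersection forms of $W$ descend to the cokernel of $H_2(X(\mathbf n))\to H_2(W)$, taken with the relevant coefficients. This cokernel embeds in $H_2(W,X(\mathbf n))$, whose ordinary or von Neumann dimension is at most $r-1$. So both signatures have absolute value at most $r-1$. By (R3) we may take $C=C_Y+2(r-1)$.
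\end{proof}

Recall that $1/n$ surgery on an unknot puts $n$ full left-handed twists into the strands passing through it.

Let $X_1$ be the exterior of $a\cup b\cup c$ in $M_{R^0}$, with the usual meridians and longitudes. These three curves have linking number zero with $R^0$, so twisting preserves the zero framing, and
\[
X_1(k,k,-k)=M_{R^k}.
\]
The three longitudes represent the non-zero elements $a$, $b$ and $a+b$ of the rational vector space $\A(R^k)$. They therefore have infinite order under the homomorphism defining $\rho(R^k,0)$.

Now present the unknot $U$ as the closure of the $2$-braid $\sigma_1^{-1}$. Let $z$ be the braid axis and $y$ a small meridian of $U$, and let $X_2$ be the exterior of $z\cup y$ in $M_U$. Surgery on $z$ with coefficient $1/k$ turns $U$ into the torus knot $T_{2,-2k-1}$ and changes its framing from $0$ to $-4k$. Surgery on $y$ with coefficient $-1/(4k)$ restores the framing to $0$. Thus
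\[
X_2(k,-4k)=M_{T_{2,-2k-1}}.
\]
The longitudes of $z$ and $y$ map to $\pm2$ and $\pm1$ under abelianization, so they have infinite order.

Let $X$ be the disjoint union of $X_2$ and three copies of $X_1$. The filling coefficients above sum to $3(k+k-k)+(k-4k)=0$. Lemma~\ref{lem:twist} gives a constant $C$, independent of $k$, such that
\[
\big|\,3\rho(R^k,0)+\rho_0(T_{2,-2k-1})\,\big|\leq C .
\]
On the upper half of the circle, the signature function of $T_{2,-2k-1}$ starts at $0$ and jumps by $2$, always in the same direction, at the angles $(2j-1)\pi/(2k+1)$ for $1\leq j\leq k$. Hence
\[
|\rho_0(T_{2,-2k-1})|=2\sum_{j=1}^k\Big(1-\frac{2j-1}{2k+1}\Big)=\frac{2k(k+1)}{2k+1},
\]
which lies between $k$ and $k+1$. Theorem~\ref{thm:growth} follows. \qed

\section{Robust operators that kill topologically slice knots}\label{sec:top}

If the knot $J$ in the proof of Theorem~\ref{thm:rho} is topologically slice, then $\rho(R,\langle b\rangle)=0$. To use Proposition~\ref{prop:criterion} we now need $\langle b\rangle$ to come from a ribbon disk, even though the corresponding surgery curve $d$ is not slice. Cochran and Davis showed how to arrange this, by infecting along the two push-offs of a curve on the Seifert surface with a knot and its inverse \cite[Section 3]{CD}. We apply their construction to $F^k$.

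By Theorem~\ref{thm:growth}, we may fix $k\geq2$ with $\rho(R^k,0)\neq0$. The curve $e\subset F^k$ is unknotted and $\lnk(e,e^+)=0$, so $e^+\cup e\cup e^-$ is a trivial link. For any knot $D$, put
\[
R^D=R^k_{e^+,e^-}(D,-D),\qquad d^D=d_{e^+,e^-}(D,-D).
\]
The image $F^D$ of $F^k$ is a standard Seifert surface for $R^D$. Its surgery curves are $d^D$ and the image of $e$, which is unknotted. Let $\alpha$ be an axis for $F^D$.

\begin{proposition}\label{prop:robustD}
For every knot $D$, the doubling operator $R^D_\alpha$ is robust, and $R^D_\alpha(-d^D)$ is a ribbon knot.
\end{proposition}

\begin{proof}
We verify the conditions of Proposition~\ref{prop:criterion}. Both $e^+$ and $e^-$ are non-zero in $\A(R^k)$, so \eqref{eq:infect} gives
\[
\rho(R^D,0)=\rho(R^k,0)+\rho_0(D)+\rho_0(-D)=\rho(R^k,0)\neq0 .
\]
This is (i).

For (ii) we use a second Seifert surface. The curves $e^+$ and $e^-$ cobound an annulus that is normal to $F^k$ and meets it only in $e$. This annulus misses $R^k$. By (I2), the knot $R^D$ is isotopic to $R^k_{e^+}(D\#-D)$. Let $F'$ be the image of $F^k$ under this single infection. It is a standard genus one surface. One of its surgery curves is unknotted, and the other is $d_{e^+}(D\#-D)$, which is ribbon by (I3). Applying Lemma~\ref{lem:surger} to each of them shows that both Lagrangians of $\A(R^D)$ come from ribbon disks. This statement does not refer to a Seifert surface, so it gives (ii) for $F^D$.
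\end{proof}

It remains to choose $D$. We use the Ozsv\'ath--Szab\'o homomorphism $\tau:\CC\to\Z$, which satisfies $|\tau(K)-\tau(K')|\leq g$ whenever $K$ and $K'$ cobound a smooth connected oriented surface of genus $g$ in $S^3\times[0,1]$ \cite{OS}. We also use Hedden's inequality $\tau(K_{p,1})\geq p\,\tau(K)$ for the $(p,1)$-cable of any knot $K$ \cite[Theorem 1.2]{Hed09}.

\begin{lemma}\label{lem:tau}
There is a constant $g$ such that $\tau(d^D)\geq\tau(D)-g$ for every knot $D$.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of the trivial link $e^+\cup e^-$. The class of a curve in $H_1(E)$ is determined by its linking numbers with $e^+$ and $e^-$. For $d$ these are $k+1$ and $k$.

Enclose $e^+$ and $e^-$ in disjoint balls. In the first ball take the closure of the braid $\sigma_1\cdots\sigma_k$ with axis $e^+$, and in the second take the closure of $\sigma_1\cdots\sigma_{k-1}$ with axis $e^-$. Let $d_*\subset E$ be the connected sum of these two curves. It is homologous to $d$ in $E$. So $d\times\{0\}$ and $d_*\times\{1\}$ cobound a smooth connected oriented surface in $E\times[0,1]$. Let $g$ be its genus.

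Filling $E$ with the exteriors of $D$ and $-D$ turns this surface into a cobordism in $S^3\times[0,1]$ from $d^D$ to $D_{k+1,1}\#(-D)_{k,1}$. Therefore
\[
\tau(d^D)\geq\tau(D_{k+1,1})+\tau((-D)_{k,1})-g\geq(k+1)\tau(D)-k\,\tau(D)-g .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
The positive untwisted Whitehead double of the right-handed trefoil has trivial Alexander polynomial and $\tau=1$ \cite{Hed07}. Let $D$ be the connected sum of $g+1$ copies of it, and put $J=-d^D$. By Lemma~\ref{lem:tau} we have $\tau(J)\leq-1$, so $J$ has infinite order in $\CC$. Since $d$ is unknotted, two applications of Seifert's satellite formula \cite{Seifert} give
\[
\Delta_{d^D}(t)\doteq\Delta_D(t^{k+1})\,\Delta_{-D}(t^k)\doteq1 .
\]
So $J$ is topologically slice by Freedman's theorem \cite[Theorem 11.7B]{FQ}. By Proposition~\ref{prop:robustD}, the operator $R^D_\alpha$ is robust and $R^D_\alpha(J)$ is ribbon.
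\end{proof}

\section{Operators that kill a prescribed finite set}\label{sec:finite}

In this section we prove Theorem~\ref{thm:finite}. Let $K_0$ be the unknot and put $I=\{0,\dots,n\}$. We use a Seifert surface with one pair of bands for each $i\in I$. The companion will be tied into every $d_i$, and $-K_i$ into $d_i$ alone. Then the companion $K_i$ can be handled by surgery on $d_i$ together with the $e_j$ for $j\neq i$. Surgery on all of the $e_j$ would slice every satellite, and must be prevented. So we tie the $e_j$ into a link that is obstructed by a signature but becomes ribbon when any component is deleted.

\subsection{The construction}

Let $\Phi$ be the free group on symbols $x_T$, one for each non-empty subset $T\subset I$, and put $x_\emptyset=1$. For $i\in I$ define an endomorphism $\pi_i$ of $\Phi$ by $\pi_i(x_T)=x_{T-\{i\}}$. The following is a familiar device from the theory of Brunnian braids (compare \cite{Stanford}).

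\begin{lemma}\label{lem:word}
There is an element $w\in\Phi$ with total exponent sum $(-1)^n$ such that $\pi_i(w)=1$ for every $i\in I$.
\end{lemma}

\begin{proof}
The $\pi_i$ are commuting idempotents. Put $w_{-1}=x_I$ and $w_i=w_{i-1}\,\pi_i(w_{i-1})^{-1}$, and let $w=w_n$. Then $\pi_i(w_i)=1$ because $\pi_i$ is idempotent. If $\pi_j(w_{i-1})=1$, then $\pi_j(w_i)=1$ because $\pi_j$ commutes with $\pi_i$. So every $\pi_j$ kills $w$. In the abelianization of $\Phi$,
\[
w=\prod_{i\in I}(1-\pi_i)\,x_I=\sum_{T\neq\emptyset}(-1)^{|I-T|}x_T .
\]
The coefficients sum to $-(-1)^{|I|}=(-1)^n$.
\end{proof}

Write $w=x_{T_1}^{\epsilon_1}\cdots x_{T_m}^{\epsilon_m}$ with each $T_j$ non-empty and each $\epsilon_j=\pm1$.

Let $F$ be the boundary connected sum of $F^1,\dots,F^{n+1}$, placed in disjoint balls, and let $R'=\bdry F$. This surface is standard. We write $d_i,e_i,a_i,b_i$ for the curves belonging to $F^{i+1}$. Any link consisting of one curve from each pair $\{d_i,e_i\}$ is trivial. By Lemmas~\ref{lem:surger} and \ref{lem:vanish},
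\begin{equation}\label{eq:zero}
\rho(R',Q)=0\quad\text{whenever $Q$ contains a Lagrangian.}
\end{equation}

Choose a ball $D^2\times[0,1]\subset S^3$ that meets $F$ in one thin vertical strip from each band carrying an $e_i$. It can be obtained by joining small balls around these bands by one-handles. Arrange that $e_i$ meets it in $\{p_i\}\times[0,1]$, where $p_0,\dots,p_n$ are distinct points on a round circle in the interior of $D^2$. For non-empty $T\subset I$, let $c_T\subset D^2$ be the counterclockwise boundary of a small convex neighborhood of the convex hull of $\{p_i:i\in T\}$. It encloses the $i$th strip if $i\in T$, and leaves that strip outside otherwise. Put
\[
\gamma_j=c_{T_j}\times\{j/(m+1)\},\qquad 1\leq j\leq m .
\]

Let $\alpha$ bound a disk that meets $F$ exactly in one cocore of each band carrying a $d_i$, with $\lnk(\alpha,d_i)=1$ for all $i$. We take this disk, the disks bounded by the $a_i$, and the ball $D^2\times[0,1]$ to be mutually disjoint. Then $\alpha$, the $a_i$ and the $\gamma_j$ form a trivial link in $S^3-F$. In $\A(R')$ we have
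\begin{equation}\label{eq:classes}
\alpha=\sum_{i\in I}a_i,\qquad \gamma_j=\sum_{i\in T_j}\pm b_i .
\end{equation}

Let $Z$ be a trefoil, so that $\rho_0(Z)\neq0$. Define $R$ by infecting $R'$ along each $a_i$ by $-K_i$, and along each $\gamma_j$ by $\epsilon_jZ$. We show that $R_\alpha$ has the three required properties.

\subsection{Proof of (1)}

Fix $i\in I$, and let $L\subset F$ be the trivial link consisting of $d_i$ and the $e_j$ with $j\neq i$. By Lemma~\ref{lem:surger}, it suffices to show that $L$ becomes a ribbon link under the infections that produce $R_\alpha(K_i)$ from $R'$.

By (I1), the infections along the $a_j$ with $j\neq i$ do not affect $L$. Those along $a_i$ and $\alpha$ tie $K_i\#-K_i$ into $d_i$. So the result would be a ribbon link if the $\gamma_j$ were absent.

Since $e_i$ is not part of $L$, each $\gamma_j$ with $T_j\neq\{i\}$ can be isotoped within its level, in the complement of $L$, to a copy of $c_{T_j-\{i\}}$. Each $\gamma_j$ with $T_j=\{i\}$ can be discarded, by (I1). Read from bottom to top with the signs $\epsilon_j$, the remaining curves spell a word that represents $\pi_i(w)=1$. This word can be reduced to the empty word by repeatedly deleting adjacent letters $x_T^{\epsilon}x_T^{-\epsilon}$.

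Two such adjacent curves are parallel across a vertical annulus that misses $L$ and the other remaining curves. By (I2), they amount to a single infection by the ribbon knot $Z\#-Z$. By (I3), if the link obtained without them is ribbon, then so is the link obtained with them. Induction on the length of the word shows that the infected link is ribbon.

Hence $R_\alpha(K_i)$ is ribbon for each $i\in I$. The case $i=0$ says that $R$ is ribbon, so $R_\alpha$ is a doubling operator.

\subsection{Proof of (2)}

Let $P_a$ be the Lagrangian spanned by all the $a_i$, and let $Q_i$ be the span of all the basis vectors other than $a_i$. By \eqref{eq:classes}, the infection curves not lying in $P_a$ are the $\gamma_j$, and those not lying in $Q_i$ are $\alpha$ and $a_i$. Each $Q_i$ contains a Lagrangian. So \eqref{eq:infect}, \eqref{eq:zero} and Lemma~\ref{lem:word} give, for every knot $K$,
\begin{align}
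\rho(R_\alpha(K),P_a)&=(-1)^n\rho_0(Z)\neq0,\label{eq:Pa}\\
\rho(R_\alpha(K),Q_i)&=\rho_0(K)-\rho_0(K_i).\label{eq:Qi}
\end{align}
Suppose that $R_\alpha(K)$ bounds a locally flat disk $\Delta$. By Lemma~\ref{lem:vanish} and \eqref{eq:Pa}, the Lagrangian $P_\Delta$ is not $P_a$. So it omits some $a_i$, and therefore lies in $Q_i$. By Lemma~\ref{lem:vanish} and \eqref{eq:Qi}, $\rho_0(K)=\rho_0(K_i)$.

\subsection{Proof of (3)}

We follow the method of \cite{COT04}. First note that for any knots $K',K''$ and any submodule $Q$ of $\A(K'\#K'')=\A(K')\oplus\A(K'')$,
\begin{equation}\label{eq:sum}
\rho(K'\#K'',Q)=\rho(K',Q\cap\A(K'))+\rho(K'',Q\cap\A(K'')).
\end{equation}
Indeed, gluing $M_{K'}\times[0,1]$ to $M_{K''}\times[0,1]$ along neighborhoods of meridians gives a cobordism to $M_{K'\#K''}$. The coefficient system extends over it, because a metabelian representation kills the longitudes of $K'$ and $K''$. The meridian has infinite order in homology and in the coefficient group. So, by the Mayer--Vietoris sequence, all second homology comes from the boundary and both signatures in (R2) vanish. Note also that $\rho(-K,Q)=-\rho(K,Q)$, since $M_{-K}=-M_K$.

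The module $\A(R)$ has finitely many submodules $Q$, so the numbers $\rho(R,Q)$ span a finite-dimensional $\Q$-subspace $V\subset\R$. The values of $\rho_0$ span an infinite-dimensional one \cite[Proposition 2.6]{COT04}. Choose knots $J_1,J_2,\dots$ such that the $\rho_0(J_j)$ are linearly independent in $\R/V$. We claim that the $R_\alpha(J_j)$ are linearly independent in topological concordance.

If they are not, then there is a topologically slice knot
\[
K=\mathop{\#}_{l=1}^N s_l\,R_\alpha(J_{j(l)}),\qquad N\geq1,\quad s_l=\pm1,
\]
where $s_l$ depends only on $j(l)$. Let $P$ be the Lagrangian of a slice disk for $K$. Write $\A_l$ for the $l$th summand of $\A(K)$ and $\alpha_l\in\A_l$ for the class of $\alpha$. By Lemma~\ref{lem:vanish}, \eqref{eq:sum} and \eqref{eq:infect},
\[
0=\rho(K,P)\equiv\sum_{\alpha_l\notin P}s_l\,\rho_0(J_{j(l)})\pmod V .
\]
No cancellation is possible in this sum, so every $\alpha_l$ lies in $P$. Since $\alpha$ generates $P_a$, counting dimensions shows that $P$ is the direct sum of the $N$ copies of $P_a$.

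Now take $Q=P+\A_2+\dots+\A_N$ and apply \eqref{eq:sum}. The summands with $l\geq2$ contribute $0$, by \eqref{eq:infect} and \eqref{eq:zero}. The first contributes $\pm\rho_0(Z)$, by \eqref{eq:Pa}. So $\rho(K,Q)\neq0$, contrary to Lemma~\ref{lem:vanish}. This proves the claim, and with it Theorem~\ref{thm:finite}. \qed

\section{What remains of the conjectures}\label{sec:sharp}

In the previous section $\alpha$ generates only half of the Alexander module. The following shows that, in general, it cannot be made to generate all of it.

\begin{proposition}\label{prop:two}
Let $R_\alpha$ be a doubling operator such that $\A(R)$ is non-zero and is generated by $\alpha$. Then $\rho_0$ takes at most two values on the set of knots $K$ for which $R_\alpha(K)$ is topologically slice.
\end{proposition}

\begin{proof}
Write $\A=\A(R)\cong\Lambda/(\Delta_R)$ and $\bar f(t)=f(t^{-1})$. Fix a prime factor $p$ of $\Delta_R$. Since $\Delta_R$ is symmetric, $p\A$ and $\bar p\A$ are proper submodules, so neither contains $\alpha$.

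Suppose that $R_\alpha(K)$ is topologically slice. The Lagrangian of a slice disk has the form $f\A$ with $f\bar f\doteq\Delta_R$. So $p$ or $\bar p$ divides $f$, and the Lagrangian lies in $p\A$ or in $\bar p\A$. By Lemma~\ref{lem:vanish} and \eqref{eq:infect}, $\rho_0(K)$ equals $-\rho(R,p\A)$ or $-\rho(R,\bar p\A)$.
\end{proof}

The unknot accounts for the value $0$. So a robust operator has at most one exceptional value of $\rho_0$, and by Theorem~\ref{thm:rho} every non-zero value of $\rho_0$ is exceptional for some robust operator. Theorem~\ref{thm:top} shows that avoiding the exceptional value is not enough to guarantee injectivity. We do not know whether the kernel of a robust doubling operator can be infinite.

\end{document}
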